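\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of pointwise decay for the one--dimensional wave equation with an inverse power potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider waves on the line in the presence of a potential of size $O((1+|x|)^{-\alpha})$, $\alpha>2$, which has neither bound states nor a zero energy resonance. We give a short proof of pointwise $t^{-\alpha}$ decay, in the weighted $L^1$ to $L^\infty$ form that Donninger and Schlag established for $2<\alpha\leq 4$ and regular potentials with prescribed asymptotics. The rate is read off from the Riccati equation, written in the time domain. The argument needs no low energy expansions, no oscillatory integrals and no derivatives of the potential.
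\end{abstract}

\maketitle

\section{Introduction}

A wave that is scattered by a potential of size $|x|^{-\alpha}$ leaves behind a tail of size $t^{-\alpha}$. For the equation
\begin{equation}
\label{eq_wave}
\psi_{tt}-\psi_{xx}+V(x)\psi=0
\end{equation}
this rule was first found by heuristic and numerical means, see \cite{ching}, and \cite{schlag} for a survey of the mathematical theory. Donninger and Schlag \cite{DS} proved the corresponding upper bound for $2<\alpha\leq 4$. They expand the Jost solutions at small energies, match them at the turning point to a perturbative fundamental system, and estimate oscillatory integrals in several regimes, with the large energies taken from \cite{DSS}. Costin and Huang \cite{CH} treated potentials that equal an inverse power for large $|x|$, as well as finite sums of powers and certain rapidly decaying perturbations. They also found the leading term of the tail, by a detailed study of the branch point at zero energy. In three dimensions, Szpak \cite{szpak} obtained pointwise decay for rough potentials under a smallness condition.

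The purpose of this paper is to derive the estimates of \cite{DS} from one contraction argument, one Volterra iteration and an elementary case of Wiener's lemma. Since only the size of $V$ enters, the proof covers all $\alpha>2$ and measurable potentials.

The tools have a history of their own. Wiener's lemma was applied to the Wronskian of the Jost solutions by Goldberg and Schlag \cite{GS}. The treatment in Section~\ref{sec_green} is modeled on that of Egorova, Kopylova, Marchenko and Teschl \cite{EKMT}, who prove Schr\"odinger and Klein--Gordon estimates in this way. The time domain form of the Riccati equation is Simon's equation for the $A$--amplitude \cite{simon}, and the large time behavior of this amplitude for short range potentials was studied by Ramm and Simon \cite{RS}. Our contribution is the observation that a pointwise bound on the amplitude, needed only far from the origin, yields the full decay estimate for Eq.~\eqref{eq_wave}.

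\subsection{The main theorem}
Let $V$ be real and bounded, and let $Af:=-f''+Vf$ be the self--adjoint operator in $L^2(\mathbb{R})$ with domain $H^2(\mathbb{R})$. The solution of Eq.~\eqref{eq_wave} with data $(f,g)$ is
$$ \psi(t)=\cos(t\sqrt{A})f+S(t)g,\qquad S(t):=\frac{\sin(t\sqrt{A})}{\sqrt{A}}. $$
A \emph{resonance at zero energy} is a nontrivial bounded solution of $Af=0$. We write $\langle x\rangle:=1+|x|$.

\begin{theorem}
\label{thm_main}
Let $\alpha>2$ and let $V:\mathbb{R}\to\mathbb{R}$ be a Borel function with $|V(x)|\leq C_0\langle x\rangle^{-\alpha}$. Suppose that $A$ has no bound states and no resonance at zero energy. Then, for all $t\geq 0$,
\begin{equation}
\label{eq_cos}
\|\langle\cdot\rangle^{-\alpha-1}\cos(t\sqrt{A})f\|_{L^\infty(\mathbb{R})}\lesssim\langle t\rangle^{-\alpha}\left(\|\langle\cdot\rangle^{\alpha+1}f'\|_{L^1(\mathbb{R})}+\|\langle\cdot\rangle^{\alpha+1}f\|_{L^1(\mathbb{R})}\right)
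\end{equation}
and
\begin{equation}
\label{eq_sin}
\left\|\langle\cdot\rangle^{-\alpha-1}\frac{\sin(t\sqrt{A})}{\sqrt{A}}f\right\|_{L^\infty(\mathbb{R})}\lesssim\langle t\rangle^{-\alpha}\|\langle\cdot\rangle^{\alpha+1}f\|_{L^1(\mathbb{R})}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{DS} has the same conclusion, with the same weights. It assumes in addition that $\alpha\leq 4$, that $V\in C^{\lceil\alpha\rceil+1}(\mathbb{R})$, and that $V(x)=|x|^{-\alpha}[c_\pm+O(|x|^{-(\alpha-2)^2/2})]$ as $x\to\pm\infty$ with symbol bounds on the error. It is therefore contained in Theorem~\ref{thm_main}.
\end{remark}

\subsection{Application to radial waves on Schwarzschild}
If the Schwarzschild radius is normalized to one, radial scalar waves on the black hole exterior are governed by Eq.~\eqref{eq_wave} with
$$ V=r^{-3}(1-r^{-1}),\qquad x=r+\log(r-1). $$
Here $0<V(x)\lesssim\langle x\rangle^{-3}$, so there are no bound states. If $f$ is a bounded real solution of $Af=0$, then $(f^2)''=2(f')^2+2Vf^2\geq 0$. Thus $f^2$ is bounded and convex, hence constant, and this forces $f=0$. Theorem~\ref{thm_main} therefore applies with $\alpha=3$ and recovers, as in \cite{DS}, the $t^{-3}$ bound predicted by Price \cite{price}. For results without symmetry and on more general spacetimes we refer to Tataru \cite{tataru} and Hintz \cite{hintz}.

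\subsection{Outline of the proof}
The Laplace transform of the sine evolution is the Green's function
\begin{equation}
\label{eq_green}
G(x,y,\lambda)=G(y,x,\lambda)=-\frac{f_-(x,\lambda)f_+(y,\lambda)}{W(\lambda)},\qquad x\leq y,
\end{equation}
where $f_\pm$ are the Jost solutions and $W=f_-f_+'-f_-'f_+$. Laplace transforms of functions of size $\langle t\rangle^{-\alpha}$ form an algebra $\mathcal{A}_\alpha$, and we would like to estimate the three factors in Eq.~\eqref{eq_green} separately in this algebra. The usual normalization $f_\pm\sim e^{\pm i\lambda x}$ is not suitable, because the inverse transform of $e^{-i\lambda x}f_+-1$ decays only like $\int_{x+t/2}^\infty|V|$, see \cite{deift}, and one power of $t$ is lost.

However, $G$ does not depend on the normalization, and we require $f_\pm(\pm R,\lambda)=1$ for a large $R$ instead. Then $f_\pm$ is determined by its logarithmic derivative at $\pm R$. To first order in $V$,
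$$ \frac{f_+'(R,\lambda)}{f_+(R,\lambda)}-i\lambda\approx-\int_0^\infty e^{2i\lambda s}V(R+s)\,ds, $$
which describes a signal that is reflected at distance $s$ and returns at time $2s$. This expression has exactly the decay we want. In Section~\ref{sec_riccati} we show that the higher order terms do not spoil it. In Section~\ref{sec_space} we pass from $\pm R$ to an arbitrary point $x$, at the cost of a factor $\langle x\rangle^{\alpha+1}$. Section~\ref{sec_green} shows that $1/W\in\mathcal{A}_\alpha$, and in Section~\ref{sec_decay} we invert the Laplace transform.

\subsection{Notations and conventions}
The hypotheses of Theorem~\ref{thm_main} are in force throughout, and constants may depend on $V$ and $\alpha$. Since $V$ tends to zero at infinity and there are no bound states, $A\geq 0$. Solutions of $Af=\lambda^2f$ are $C^1$ functions with locally absolutely continuous derivative that satisfy the equation almost everywhere.

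The parameter $\lambda$ ranges over the closed half--plane $\mathbb{H}:=\{\mathrm{Im}\,\lambda\geq 0\}$. For a Borel function $k$ on $[0,\infty)$, always extended by zero to $t<0$, we set
$$ \hat k(\lambda):=\int_0^\infty e^{i\lambda t}k(t)\,dt $$
and call $k$ the \emph{profile} of $\hat k$. For $\gamma\geq 0$, the space $\mathcal{A}_\gamma$ consists of all $\hat k$ such that
$$ k\in L^1(0,\infty)\quad\text{and}\quad\|\hat k\|_\gamma:=\operatorname*{ess\,sup}_{t\geq 0}\,\langle t\rangle^\gamma|k(t)|<\infty. $$
We choose profiles that obey this bound for every $t$. Products correspond to convolutions of profiles, and in $\int_0^tk(\tau)\ell(t-\tau)d\tau$ one of the two arguments is at least $t/2$. Hence
$$ \|\hat k\hat\ell\|_\gamma\leq 2^\gamma\big(\|\hat k\|_\gamma\|\ell\|_{L^1}+\|k\|_{L^1}\|\hat\ell\|_\gamma\big). $$
Thus each $\mathcal{A}_\gamma$ is an algebra, and $\|FH\|_\alpha\lesssim\|F\|_\alpha\|H\|_\alpha$ because $\alpha>1$. Multiplication by $e^{i\lambda\tau}$, $\tau\geq 0$, delays the profile by $\tau$ and maps $\mathcal{A}_\gamma$ to itself.

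\section{Logarithmic derivatives of the Jost functions}
\label{sec_riccati}

We construct the Jost solutions from the Riccati equation. The decay rate is produced by the following lemma, and the rest of the proof only has to preserve it.

\begin{lemma}
\label{lem_riccati}
There exist $R\geq 1$ and, for each $\lambda\in\mathbb{H}$, solutions $f_\pm(\cdot,\lambda)$ of $Af=\lambda^2f$ on $\mathbb{R}$ such that
\begin{equation}
\label{eq_jost}
f_\pm(\pm x,\lambda)=\exp\left(i\lambda(x-R)+\int_R^xM_\pm(y,\lambda)\,dy\right),\qquad x\geq R.
\end{equation}
The functions $M_\pm$ are continuous in $x$ and satisfy $|M_\pm(x,\lambda)|\lesssim x^{1-\alpha}$, and $\mu_\pm:=M_\pm(R,\cdot)$ belongs to $\mathcal{A}_\alpha$.
\end{lemma}

\begin{proof}
It suffices to construct $f_+$, since $f_-$ is obtained by reflecting the potential. Let $X$ be the Banach space of Borel functions $a(x,s)$, $x\geq R$, $s\geq 0$, with finite norm
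$$ \|a\|_X:=\sup_{x,s}\,(x+s)^\alpha|a(x,s)|. $$
With $*$ denoting convolution in the second variable, we solve
\begin{equation}
\label{eq_amplitude}
a(x,s)=-V(x+s)+Q(a,a)(x,s),\qquad Q(a,b)(x,s):=\int_x^{x+s}(a*b)(y,x+s-y)\,dy
\end{equation}
in $X$. In the convolution $(a*b)(y,s')$ one of the two arguments is at least $s'/2$, and $y+s'/2\geq(y+s')/2$. Therefore
$$ |(a*b)(y,s')|\leq\frac{2^{\alpha+1}\|a\|_X\|b\|_X}{(y+s')^\alpha}\int_0^\infty\frac{d\tau}{(y+\tau)^\alpha}=\frac{2^{\alpha+1}}{\alpha-1}\,\frac{y^{1-\alpha}}{(y+s')^\alpha}\,\|a\|_X\|b\|_X. $$
In the integral defining $Q$, the sum $y+s'$ is constant and equal to $x+s$. Integration over $y\geq R$ gives
$$ \|Q(a,b)\|_X\leq\varepsilon\|a\|_X\|b\|_X,\qquad\varepsilon:=\frac{2^{\alpha+1}R^{2-\alpha}}{(\alpha-1)(\alpha-2)}. $$
As $\alpha>2$, we can fix $R$ so large that $8\varepsilon C_0\leq 1$. Then the right--hand side of Eq.~\eqref{eq_amplitude} maps the ball $\|a\|_X\leq 2C_0$ into itself with Lipschitz constant at most $\frac12$. Let $a$ be its fixed point and set
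$$ M_+(x,\lambda):=\int_0^\infty e^{2i\lambda s}a(x,s)\,ds. $$
The bound $|a(x,s)|\leq 2C_0(x+s)^{-\alpha}$ shows that $|M_+(x,\lambda)|\lesssim x^{1-\alpha}$ and $\mu_+\in\mathcal{A}_\alpha$. We multiply Eq.~\eqref{eq_amplitude} by $e^{2i\lambda s}$ and integrate in $s$. By Fubini's theorem,
$$ M_+(x,\lambda)=\int_x^\infty e^{2i\lambda(y-x)}\left[M_+(y,\lambda)^2-V(y)\right]dy. $$
Hence $M_+$ is locally absolutely continuous in $x$ and $M_+'+2i\lambda M_++M_+^2=V$. The function defined by Eq.~\eqref{eq_jost} thus satisfies
$$ f_+''/f_+=M_+'+(i\lambda+M_+)^2=V-\lambda^2 $$
on $[R,\infty)$, and we continue it to $\mathbb{R}$ as a solution of this linear equation.
\end{proof}

From now on $R$ is fixed. We record the Cauchy data
\begin{equation}
\label{eq_data}
f_\pm(\pm R,\lambda)=1,\qquad f_\pm'(\pm R,\lambda)=\pm[i\lambda+\mu_\pm(\lambda)].
\end{equation}

\section{Propagation in space}
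\label{sec_space}

Next, we solve the equation outward from $\pm R$, in both directions. The iteration is the one familiar from transformation operators \cite{marchenko}. Moving a distance $r$ delays a profile by at most $2r$, which costs a factor $\langle r\rangle^\alpha$, and the linear growth of solutions costs one more power of $\langle r\rangle$. This accounts for the weights in Theorem~\ref{thm_main}.

\begin{lemma}
\label{lem_mult}
Let $m_\pm(x,\lambda):=e^{i\lambda|x\mp R|}f_\pm(x,\lambda)$. If $F\in\mathcal{A}_\alpha$ and $x\in\mathbb{R}$, then $m_\pm(x,\cdot)F\in\mathcal{A}_\alpha$ and
$$ \|m_\pm(x,\cdot)F\|_\alpha\lesssim\langle x\rangle^{\alpha+1}\|F\|_\alpha. $$
\end{lemma}

\begin{proof}
By reflection we need only consider $m_+$, and we may assume $\|F\|_\alpha=1$. Eq.~\eqref{eq_data} and variation of constants give
$$ f_+(x,\lambda)=e^{i\lambda(x-R)}+\mu_+(\lambda)\frac{\sin\lambda(x-R)}{\lambda}+\int_R^x\frac{\sin\lambda(x-y)}{\lambda}V(y)f_+(y,\lambda)\,dy. $$
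Write $x=R+\sigma r$ with $r\geq 0$ and a fixed sign $\sigma=\pm1$. Put $q(r):=V(R+\sigma r)$ and
$$ P_r(\lambda):=e^{i\lambda r}\,\frac{\sin\lambda r}{\lambda}=\frac12\int_0^{2r}e^{i\lambda\tau}\,d\tau. $$
Then $u(r):=m_+(R+\sigma r,\cdot)F$ solves the Volterra equation
$$ u(r)=u_0(r)+\int_0^rP_{r-\rho}\,q(\rho)u(\rho)\,d\rho,\qquad u_0(r):=e^{i\lambda(1+\sigma)r}F+\sigma P_r\mu_+F. $$
For each $\lambda$ it is therefore the sum of the iterates $u_n(r)$, whose profiles $k_n(r,\cdot)$ obey
$$ k_{n+1}(r,t)=\frac12\int_0^r\int_0^{2(r-\rho)}q(\rho)k_n(\rho,t-\tau)\,d\tau\,d\rho. $$
Let $w(t):=(1+\max\{t,0\})^{-\alpha}$ and $I(r):=\int_0^r\langle\rho\rangle|q(\rho)|\,d\rho$. Note that $w$ is nonincreasing and $I(\infty)<\infty$. We claim that
\begin{equation}
\label{eq_iterates}
|k_n(r,t)|\leq C\langle r\rangle\,w(t-2r)\,\frac{I(r)^n}{n!}
\end{equation}
with $C$ independent of $n$. For $n=0$ this holds because the profiles of $F$ and $\mu_+F$ are $O(w)$ and all delays in $u_0(r)$ lie in $[0,2r]$. For the induction step we use $w(t-\tau-2\rho)\leq w(t-2r)$ for $\tau\leq 2(r-\rho)$ and find
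$$ |k_{n+1}(r,t)|\leq Cw(t-2r)\int_0^r(r-\rho)\langle\rho\rangle|q(\rho)|\frac{I(\rho)^n}{n!}\,d\rho\leq Cr\,w(t-2r)\frac{I(r)^{n+1}}{(n+1)!}. $$
By Eq.~\eqref{eq_iterates}, the series $\sum_nk_n(r,\cdot)$ converges pointwise and in $L^1(0,\infty)$. Its sum is the profile of $u(r)$ and is bounded by $Ce^{I(\infty)}\langle r\rangle w(t-2r)$. Since $w(t-2r)\leq\langle 2r\rangle^\alpha\langle t\rangle^{-\alpha}$ for $t\geq 0$ and $\langle r\rangle\lesssim\langle x\rangle$, the lemma follows.
\end{proof}

\begin{remark}
\label{rem_borel}
The series shows that the profile of $m_\pm(x,\cdot)F$ is a Borel function of $(x,t)$, jointly with any parameter on which the profile of $F$ depends in a Borel way. This permits the use of Fubini's theorem below.
\end{remark}

\section{Inversion of the Wronskian}
\label{sec_green}

It remains to control the denominator $W(\lambda)=f_-f_+'-f_-'f_+$ in Eq.~\eqref{eq_green}. The spectral assumptions enter through the following standard observation.

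\begin{lemma}
\label{lem_nonzero}
The function $W$ has no zeros in $\mathbb{H}$.
\end{lemma}

\begin{proof}
Suppose $W(\lambda)=0$, so that $f_+$ is a nonzero multiple of $f_-$. By Lemma~\ref{lem_riccati}, $|f_\pm(\pm x,\lambda)|\lesssim e^{-(x-R)\mathrm{Im}\,\lambda}$ for $x\geq R$. If $\mathrm{Im}\,\lambda>0$, then $f_+$ is an eigenfunction with eigenvalue $\lambda^2\notin[0,\infty)$, which contradicts $A\geq 0$. If $\lambda=0$, then $f_+$ is a resonance. Finally, let $\lambda\neq 0$ be real. Then $\mathrm{Im}(\overline{f_\pm}f_\pm')$ is constant in space, and at the point $\pm x$, $x\geq R$, it equals
$$ \pm|f_\pm(\pm x,\lambda)|^2\,[\lambda+\mathrm{Im}\,M_\pm(x,\lambda)]. $$
Taking $x$ large, we see that it has the sign of $\pm\lambda$. Proportional solutions would give the same sign.
\end{proof}

To divide by $W$ we need Wiener's lemma with a power weight. Statements of this type are classical in the theory of Volterra equations, cf.~\cite{GLS}, and the present case has a short proof. We use only the Paley--Wiener theorem \cite[Theorem~19.2]{rudin}: a holomorphic function $H$ on $\{\mathrm{Im}\,\lambda>0\}$ is of the form $\hat h$ with $h\in L^2(0,\infty)$ if and only if it lies in the Hardy class, that is, $\sup_{\eta>0}\|H(\cdot+i\eta)\|_{L^2(\mathbb{R})}<\infty$.

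\begin{lemma}
\label{lem_wiener}
If $F\in\mathcal{A}_\alpha$ and $1+F$ has no zeros in $\mathbb{H}$, then $B:=(1+F)^{-1}-1$ belongs to $\mathcal{A}_\alpha$.
\end{lemma}

\begin{proof}
Let $F=\hat k$. By the Riemann--Lebesgue lemma, $F(\lambda)\to 0$ as $|\lambda|\to\infty$ in $\mathbb{H}$, so $(1+F)^{-1}$ is bounded. The derivative $F'$ has the profile $itk(t)$ and lies in $\mathcal{A}_{\alpha-1}$, since $\alpha>2$. In particular, $F$ and $F'$ are in the Hardy class, and so are
$$ B=-\frac{F}{1+F}\qquad\text{and}\qquad B'=-\frac{F'}{(1+F)^2}=-F'(1+B)^2. $$
Thus $B=\hat b$, the profile of $B'$ is $itb(t)$, and both $b$ and $tb$ are in $L^2$. By Cauchy--Schwarz $b\in L^1$, and then $b=-k-k*b$ is bounded. This shows $B\in\mathcal{A}_0$.

Now suppose $B\in\mathcal{A}_\gamma$. The algebra property gives $B'=-F'(1+B)^2\in\mathcal{A}_{\min\{\gamma,\alpha-1\}}$. This is a bound on $tb(t)$, and it yields $B\in\mathcal{A}_{\min\{\gamma+1,\alpha\}}$. After finitely many steps we reach $B\in\mathcal{A}_\alpha$.
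\end{proof}

\begin{proposition}
\label{prop_wronskian}
We have $1/W\in\mathcal{A}_\alpha$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq_data}, $W=f_+'(-R,\lambda)+(i\lambda+\mu_-)f_+(-R,\lambda)$. For $x\leq R$ the differential equation implies
$$ \partial_x\left[e^{i\lambda(R-x)}(f_+'+i\lambda f_+)\right]=Vm_+. $$
Integrating over $[-R,R]$ and using Eq.~\eqref{eq_data} once more, we obtain
$$ e^{2i\lambda R}W=2i\lambda+\mu_++\mu_-m_+(-R,\cdot)-\int_{-R}^RV(y)m_+(y,\cdot)\,dy. $$
As in \cite{EKMT}, we multiply by $E(\lambda):=(1-i\lambda)^{-1}$, the element of $\mathcal{A}_\alpha$ with profile $e^{-t}$. We have $2i\lambda E=2E-2$, and by Lemmas~\ref{lem_riccati} and~\ref{lem_mult} the other three terms belong to $\mathcal{A}_\alpha$ after multiplication by $E$. Hence
$$ -\tfrac12e^{2i\lambda R}EW=1+F,\qquad F\in\mathcal{A}_\alpha. $$
By Lemma~\ref{lem_nonzero} the left--hand side has no zeros in $\mathbb{H}$. Lemma~\ref{lem_wiener} now gives $1/W=-\frac12e^{2i\lambda R}E(1+B)$ with $B\in\mathcal{A}_\alpha$.
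\end{proof}

\section{Decay estimates}
\label{sec_decay}

We can now prove Theorem~\ref{thm_main}. By density it suffices to consider $f\in C_c^\infty(\mathbb{R})$. Indeed, for fixed $t$ the operators $S(t):L^1\subset H^{-1}\to L^2$ and $\cos(t\sqrt{A}):W^{1,1}\subset L^2\to L^2$ are bounded, so both estimates pass to the limit.

\subsection{Estimate for the sine evolution}
Let $\mathrm{Im}\,\lambda>0$. By the spectral theorem,
$$ \int_0^\infty e^{i\lambda t}S(t)f\,dt=(A-\lambda^2)^{-1}f. $$
Since $f_\pm$ is square integrable near $\pm\infty$, variation of constants shows that the resolvent has the integral kernel $G$ from Eq.~\eqref{eq_green}. For $x\leq y$ we write
$$ G(x,y,\lambda)=-e^{-i\lambda d}\,\frac{m_-(x,\lambda)m_+(y,\lambda)}{W(\lambda)},\qquad d:=|x+R|+|y-R|\geq 0. $$
By Proposition~\ref{prop_wronskian} and two applications of Lemma~\ref{lem_mult}, the fraction belongs to $\mathcal{A}_\alpha$ with norm $\lesssim\langle x\rangle^{\alpha+1}\langle y\rangle^{\alpha+1}$. Let $k(t,x,y)$ be its profile. Define $K(t,x,y):=-k(t+d,x,y)$ for $x\leq y$, and extend $K$ symmetrically in $x$ and $y$. Then $K$ is Borel by Remark~\ref{rem_borel}, vanishes for $t<-d$, and satisfies
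$$ G(x,y,\lambda)=\int_{\mathbb{R}}e^{i\lambda t}K(t,x,y)\,dt. $$
Moreover, since $d\geq 0$,
\begin{equation}
\label{eq_kernel}
|K(t,x,y)|\lesssim\langle x\rangle^{\alpha+1}\langle y\rangle^{\alpha+1}\langle t\rangle^{-\alpha},\qquad t\geq 0.
\end{equation}
For $g\in C_c^\infty(\mathbb{R})$ consider the two functions
$$ t\mapsto e^{-t}\,1_{[0,\infty)}(t)\int_{\mathbb{R}}(S(t)f)(x)g(x)\,dx,\qquad t\mapsto e^{-t}\iint_{\mathbb{R}^2}K(t,x,y)f(y)g(x)\,dy\,dx. $$
Both are integrable on $\mathbb{R}$, as $d$ is bounded on the supports of $f$ and $g$. The identities above with $\mathrm{Im}\,\lambda=1$ say that they have the same Fourier transform, so they agree almost everywhere. Eq.~\eqref{eq_kernel} then gives
$$ \left|\int_{\mathbb{R}}(S(t)f)(x)g(x)\,dx\right|\lesssim\langle t\rangle^{-\alpha}\|\langle\cdot\rangle^{\alpha+1}f\|_{L^1}\|\langle\cdot\rangle^{\alpha+1}g\|_{L^1} $$
for almost every $t\geq 0$, and by continuity for every $t\geq 0$. Taking the supremum over $g$ proves Eq.~\eqref{eq_sin}.

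\subsection{Estimate for the cosine evolution}
We use the standard device of turning the data into a source term by a cut--off in time. Let $\psi_0(t,x):=\frac12[f(x+t)+f(x-t)]$ be the free wave, and let $\chi$ be smooth with $\chi=1$ near $0$ and $\chi(t)=0$ for $t\geq 1$. The function $\chi\psi_0$ has data $(f,0)$ and
$$ (\partial_t^2+A)(\chi\psi_0)=h:=\chi''\psi_0+2\chi'\partial_t\psi_0+\chi V\psi_0. $$
By Duhamel's formula,
$$ \cos(t\sqrt{A})f=\chi(t)\psi_0(t)-\int_0^{\min\{t,1\}}S(t-s)h(s)\,ds. $$
The first term vanishes for $t\geq 1$, and $\|\psi_0(t)\|_{L^\infty}\leq\|f'\|_{L^1}$. For $0\leq s\leq 1$, the function $h(s)$ is a combination, with bounded coefficients, of translates of $f$ and $f'$ by at most one unit. Hence
$$ \|\langle\cdot\rangle^{\alpha+1}h(s)\|_{L^1}\lesssim\|\langle\cdot\rangle^{\alpha+1}f'\|_{L^1}+\|\langle\cdot\rangle^{\alpha+1}f\|_{L^1}. $$
We apply Eq.~\eqref{eq_sin} under the integral, where $\langle t-s\rangle\geq\frac12\langle t\rangle$, and obtain Eq.~\eqref{eq_cos}. This completes the proof of Theorem~\ref{thm_main}. \qed

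\begin{thebibliography}{99}

\bibitem{ching}
E.~S.~C. Ching, P.~T. Leung, W.~M. Suen, and K.~Young.
\newblock Wave propagation in gravitational systems: Late time behavior.
\newblock {\em Phys. Rev. D}, 52(4):2118--2132, 1995.

\bibitem{CH}
O.~Costin and M.~Huang.
\newblock Decay estimates for one-dimensional wave equations with inverse power potentials.
\newblock arXiv:1208.3283, 2012.

\bibitem{deift}
P.~Deift and E.~Trubowitz.
\newblock Inverse scattering on the line.
\newblock {\em Comm. Pure Appl. Math.}, 32(2):121--251, 1979.

\bibitem{DS}
R.~Donninger and W.~Schlag.
\newblock Decay estimates for the one-dimensional wave equation with an inverse power potential.
\newblock {\em Int. Math. Res. Not.}, 2010:4276--4300. arXiv:0911.3174.

\bibitem{DSS}
R.~Donninger, W.~Schlag, and A.~Soffer.
\newblock A proof of {P}rice's law on {S}chwarzschild black hole manifolds for all angular momenta.
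\newblock {\em Adv. Math.}, 226:484--540, 2011.

\bibitem{EKMT}
I.~Egorova, E.~Kopylova, V.~A. Marchenko, and G.~Teschl.
\newblock Dispersion estimates for one-dimensional {S}chr\"odinger and {K}lein--{G}ordon equations revisited.
\newblock {\em Russian Math. Surveys}, 71, 2016. arXiv:1411.0021.

\bibitem{GS}
M.~Goldberg and W.~Schlag.
\newblock Dispersive estimates for {S}chr\"odinger operators in dimensions one and three.
\newblock {\em Comm. Math. Phys.}, 251:157--178, 2004.

\bibitem{GLS}
G.~Gripenberg, S.-O. Londen, and O.~Staffans.
\newblock {\em Volterra integral and functional equations}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem{hintz}
P.~Hintz.
\newblock A sharp version of {P}rice's law for wave decay on asymptotically flat spacetimes.
\newblock {\em Comm. Math. Phys.}, 389:491--542, 2022.

\bibitem{marchenko}
V.~A. Marchenko.
\newblock {\em Sturm--{L}iouville operators and applications}.
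\newblock Birkh\"auser, Basel, 1986.

\bibitem{price}
R.~H. Price.
\newblock Nonspherical perturbations of relativistic gravitational collapse. {I}. {S}calar and gravitational perturbations.
\newblock {\em Phys. Rev. D}, 5:2419--2438, 1972.

\bibitem{RS}
A.~Ramm and B.~Simon.
\newblock A new approach to inverse spectral theory, {III}. {S}hort-range potentials.
\newblock {\em J. Anal. Math.}, 80:319--334, 2000.

\bibitem{rudin}
W.~Rudin.
\newblock {\em Real and complex analysis}.
\newblock McGraw-Hill, New York, third edition, 1987.

\bibitem{schlag}
W.~Schlag.
\newblock On pointwise decay of waves.
\newblock {\em J. Math. Phys.}, 62, 2021. arXiv:2012.14448.

\bibitem{simon}
B.~Simon.
\newblock A new approach to inverse spectral theory, {I}. {F}undamental formalism.
\newblock {\em Ann. of Math.}, 150:1029--1057, 1999.

\bibitem{szpak}
N.~Szpak.
\newblock Weighted-$L^\infty$ and pointwise space-time decay estimates for wave equations with potentials and initial data of low regularity.
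\newblock arXiv:0708.1185, 2007.

\bibitem{tataru}
D.~Tataru.
\newblock Local decay of waves on asymptotically flat stationary space-times.
\newblock {\em Amer. J. Math.}, 135:361--401, 2013.

\end{thebibliography}

\end{document}
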